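\documentclass{amsart}

\usepackage{amssymb,url}
\usepackage{hyperref}

\def\Xx{\mathfrak{X}}
\def\Yy{\mathfrak{Y}}
\def\Zz{\mathfrak{Z}}
\def\Ww{\mathfrak{W}}
\def\Ff{\mathcal{F}}
\def\Gg{\mathcal{G}}
\def\Hh{\mathcal{H}}
\def\Kk{\mathcal{K}}
\def\Ll{\mathcal{L}}
\def\Sh{\mathrm{Sh}}
\def\Soft{\mathrm{Soft}}
\def\id{\mathrm{id}}
\def\up{{\uparrow}}
\def\down{{\downarrow}}
\newcommand{\rel}[1]{\mathrel{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title[Soft sheaves and the patch monad]{Soft sheaves and the patch monad\\ of a stably compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Berger and Gehrke identified the algebras of the patch monad of a spectral space. We determine the soft algebras of the patch monad of any stably compact space, and more generally those of the monad induced by any perfect map. They are the soft sheaves on an intermediate space, defined by connectedness inside order intervals, and they admit an equational description by partial binary operations.

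We also give necessary and sufficient conditions for the monadicity theorem to hold without softness. With the intermediate space in place of the patch space, it holds for all compact semilattices. In general, a non-soft algebra need not be a direct image.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%
Stably compact spaces form a natural setting for the patch topology. They include spectral spaces, compact Hausdorff spaces and continuous lattices, cf. \cite{GHK}. Each such space $\Xx$ has a compact Hausdorff refinement $\phi:\Xx^p\to\Xx$, and hence a \emph{patch monad} $\phi_*\phi^*$ acting on its set-valued sheaves. For \emph{spectral} $\Xx$, Berger and Gehrke proved that the algebras of this monad are the sheaves on $\Xx^p$ with saturated support \cite[Theorem 4.11]{BG}, and that the algebras having a global section are the right distributive skew lattices over the lattice of compact opens \cite[Theorem 4.1]{BG}. Both proofs depend on cutting $\Xx^p$ into clopen pieces. The purpose of this article is to remove the spectrality hypothesis, so that $\Xx^p$ may well be connected.

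The statements themselves have to change. If $\Xx$ is the unit interval with its upper topology, then the patch monad is trivial, although $\Xx^p$ differs from $\Xx$. It turns out that the monad forgets a specialisation $x\leq x'$ precisely when $x$ and $x'$ lie in different patch components of the order interval $[x,x']$.

We work with an arbitrary perfect map $f:\Yy\to\Xx$ of stably compact spaces and the monad $T=f_*f^*$. Write $y\sqsubseteq y'$ if $f(y)\leq f(y')$ and the points $y,y'$ lie in the same connected component of $f^{-1}[f(y),f(y')]$. This is a closed preorder. It gives rise to a stably compact space $\Zz$ and a factorisation
\[
\Yy\overset{q}{\longrightarrow}\Zz\overset{\psi}{\longrightarrow}\Xx
\]
of $f$, which we call the \emph{interval factorisation}. Our two main results are the following, cf. Theorems \ref{thm:main1} and \ref{thm:main2}:
\begin{enumerate}
\item for every perfect map $f$, the category of soft $T$-algebras is equivalent to the category of soft sheaves on $\Zz$. Both are equivalent to the category of soft sheaves on $\Xx$ with a \emph{cut structure}, i.e. a family of partial binary operations subject to five axioms;
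\item for surjective $f$, the functor $\psi_*$ identifies the sheaves on $\Zz$ with saturated support with \emph{all} $T$-algebras if and only if, for each $x\in\Xx$, every component of $f^{-1}(\up x)$ has a $\sqsubseteq$-least element. For the patch map, $\phi_*$ is monadic on sheaves with saturated support if and only if every principal upset $\up x$ is totally disconnected in $\Xx^p$.
\end{enumerate}
For the patch map of a spectral space we have $\Zz=\Xx^p$, and an algebra is soft as soon as it has a global section. Thus (2) contains the monadicity theorem of \cite{BG} and determines its exact range of validity, while the cut structures of (1) take over the role of skew lattices, cf. Remark \ref{rmk:skew}. The first condition in (2) holds for the patch map of every compact semilattice, cf. Corollary \ref{cor:semilattice}. Softness cannot be omitted from (1): Example \ref{exm:fold} exhibits a patch algebra with a global section which is not the direct image of any sheaf on $\Zz$. We do not classify the non-soft algebras in such cases.

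Let us situate these results. The theorems of \cite{BG} refine the non-commutative Priestley duality of Bauer et al. \cite{BCGGK}. Cvetko-Vah, Hemelaer and Le Bruyn \cite{CHL} extend that duality to frames, using the front topology and the dissolution locale; these refinements are again zero-dimensional. When $\Xx$ is a point, (1) reduces to Bergman's theory of Boolean actions on sets \cite{Berg}, which was developed further by Johnstone \cite{Joh} and Garner \cite{Gar}. Our axioms are a relative form of Bergman's. The description of soft sheaves on stably compact spaces by commuting equivalence relations is due to Gehrke and van Gool \cite{GvG}, see also Abbadini-Reggio \cite{AR}. It is our main tool. The new problem is to produce these relations on $\Zz$ from an algebra structure on $\Xx$, although $\psi_*$ need not preserve epimorphisms.

The article has four sections.

Section \ref{sct:prelim} recalls stably compact spaces and soft sheaves, and proves an extension property for distributive lattices of commuting equivalence relations.

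Section \ref{sct:interval} constructs the interval factorisation and shows that $f$ and $\psi$ induce the same monad.

Section \ref{sct:soft} introduces cut structures and proves (1).

Section \ref{sct:monadic} proves (2) and discusses examples.

Sheaves are denoted by $\Ff,\Gg,\Hh$, compact saturated subsets of $\Xx$ by $E,J,K,L$, and those of $\Yy$ by $P,Q,M,W$. The unit of $T$ is $\eta$. We omit restriction signs when the domain of a section is clear.

%%%%%%%%%%%%%%%%%%%%
\section{Soft sheaves and commuting equivalence relations}\label{sct:prelim}
%%%%%%%%%%%%%%%%%%%%
Apart from Proposition \ref{prp:extension}, this section is expository.

\subsection{Preliminaries on stably compact spaces}
A \emph{compact ordered space} is a compact Hausdorff space with a closed partial order. Its open upsets form a topology, and the spaces $\Xx$ so obtained are the \emph{stably compact} spaces. The order is recovered as the specialisation order of $\Xx$, and the Hausdorff topology as its \emph{patch topology}. The compact saturated subsets of $\Xx$ are the patch-closed upsets; they form a distributive lattice $\Kk(\Xx)$. A map is \emph{perfect} if it is patch-continuous and order preserving. We regard the patch space $\Xx^p$ as a stably compact space in its own right, with discrete specialisation order, so that $\phi:\Xx^p\to\Xx$ is perfect.

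We write $K\Subset K'$ if $K'$ is a neighbourhood of $K$. The following facts are standard, cf. \cite[Chapter VI]{GHK} and \cite[Section 2]{GvG}.
\begin{itemize}
\item If $C$ is patch-closed then so are $\up C$ and $\down C$, and the subspace $C$ is stably compact, with the induced order and patch topology.
\item Each $K\in\Kk(\Xx)$ is the filtered intersection of the $K'\in\Kk(\Xx)$ with $K\Subset K'$.
\item If a filtered intersection of patch-closed sets lies in a patch-open set, then so does one of its members. We refer to this as \emph{compactness}.
\end{itemize}
In particular, a patch-open set $O$ containing an upset contains an open neighbourhood of it, namely $\Xx\setminus\down(\Xx\setminus O)$. If $f:\Yy\to\Xx$ is perfect and $K\in\Kk(\Xx)$, then every neighbourhood of $f^{-1}K$ contains $f^{-1}K'$ for some $K'\in\Kk(\Xx)$ with $K\Subset K'$.

\begin{lma}\label{lma:components}In a stably compact space, the connected component of a point is the intersection of the clopen sets containing that point.\end{lma}
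\begin{proof}Let $C$ be this intersection, for a point $x$. It suffices to show that $C$ is connected. Let $C=C_1\sqcup C_2$ be a relatively clopen partition with $x\in C_1$. The $C_i$ are disjoint patch-closed upsets, so they have disjoint open neighbourhoods $O_i$. By compactness there is a clopen set $B$ with $C\subseteq B\subseteq O_1\cup O_2$. Then $B\cap O_1$ is clopen and contains $x$, whence $C_2=\emptyset$.\end{proof}

\subsection{Soft sheaves}
For a sheaf $\Ff$ on $\Xx$ and $K\in\Kk(\Xx)$, let $\Ff(K)$ be the colimit of the $\Ff(U)$ over the open sets $U\supseteq K$. Thus $\Ff(\up x)$ is the stalk $\Ff_x$, and elements of $\Ff(K)$ are determined by their germs at the points of $K$. For a perfect map $f$ we have $(f_*\Hh)(K)=\Hh(f^{-1}K)$.

Sections over $K_1$ and $K_2$ which agree on $K_1\cap K_2$ glue uniquely to a section over $K_1\cup K_2$. Indeed, representatives agree on an open set $V\supseteq K_1\cap K_2$, and by compactness the $K_i$ have neighbourhoods whose intersection lies in $V$. The same follows for finite families.

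The sheaf $\Ff$ is \emph{soft} if $\Ff(\Xx)\to\Ff(K)$ is surjective for all $K\in\Kk(\Xx)$, cf. \cite{God,GvG}. A soft sheaf has a global section (take $K=\emptyset$) and is a quotient of the constant sheaf on $\Ff(\Xx)$. Direct images along perfect maps preserve softness. For global sections $a,b$ we write $a\rel{\theta_K}b$ if $a|_K=b|_K$.

\begin{lma}[cf. \cite{GvG}, Proposition 3.5]\label{lma:soft}For a soft sheaf we have $\theta_{K\cup L}=\theta_K\cap\theta_L$ and $\theta_{K\cap L}=\theta_K\circ\theta_L$.\end{lma}
\begin{proof}If $a$ and $b$ agree on $K\cap L$, glue $a|_K$ with $b|_L$ and extend the result to $\Xx$. This gives $\theta_{K\cap L}\subseteq\theta_K\circ\theta_L$. The other inclusions are clear.\end{proof}

\subsection{Arithmetical lattices}
A sublattice of the lattice of equivalence relations on a set $A$ is \emph{arithmetical} if it is distributive and its members commute pairwise. Joins are then given by composition. A set $\Sigma$ of equivalence relations has the \emph{Chinese remainder property} if each finite system $x\rel{\sigma_i}a_i$ $(1\leq i\leq n,\ n\geq1)$ with $\sigma_i\in\Sigma$ has a solution $x$, provided it is \emph{consistent}, i.e. $a_i\rel{(\sigma_i\vee\sigma_j)}a_j$ for all $i,j$. The next lemma is a form of the classical Chinese remainder theorem, cf. \cite[Lemma 3.8]{GvG}.

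\begin{lma}\label{lma:crt}Arithmetical lattices have the Chinese remainder property. Conversely, if $\Sigma$ is closed under binary joins and has the Chinese remainder property, then it generates an arithmetical lattice.\end{lma}
\begin{proof}Let $b$ solve the first $n-1$ conditions. Then $b\rel{(\sigma_i\vee\sigma_n)}a_n$ for $i<n$. By distributivity and commutation, $(b,a_n)$ belongs to $(\bigcap_{i<n}\sigma_i)\circ\sigma_n$, which gives a solution of all $n$ conditions.

For the converse, let $\theta=\bigcap_i\sigma_i$ and $\theta'=\bigcap_j\sigma'_j$ be non-empty finite meets of members of $\Sigma$. If $(a,b)$ lies in every $\sigma_i\vee\sigma'_j$, then the system $x\rel{\sigma_i}a$, $x\rel{\sigma'_j}b$ is consistent. Hence $\theta\circ\theta'=\bigcap_{i,j}(\sigma_i\vee\sigma'_j)$. This formula shows that such meets commute, are closed under joins, and satisfy the distributive law.\end{proof}

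Let $\alpha,\beta$ be commuting equivalence relations on $A$, and put $\kappa=\alpha\cap\beta$ and $\lambda=\alpha\circ\beta$. We call an equivalence relation $\theta$ \emph{compatible} with $(\alpha,\beta)$ if
\begin{equation}\label{eq:compatible}
a\rel\alpha e\rel\beta b,\quad a'\rel\alpha e'\rel\beta b',\quad a\rel\theta a',\quad b\rel\theta b'\quad\implies\quad e\rel{(\theta\vee\kappa)}e'.
\end{equation}
This condition is symmetric in $\alpha$ and $\beta$.

\begin{prp}\label{prp:extension}Let $\Theta$ be an arithmetical lattice which contains $\kappa$ and $\lambda$ and is generated by relations compatible with $(\alpha,\beta)$. Then $\Theta\cup\{\alpha,\beta\}$ generates an arithmetical lattice.\end{prp}

\begin{proof}We first show that every member of $\Theta$ is compatible. Let $\theta_1,\theta_2\in\Theta$ be compatible. Their meet is compatible by distributivity. Assume the premises of \eqref{eq:compatible} for $\theta=\theta_1\vee\theta_2$, and choose $a''$ with $a\rel{\theta_1}a''\rel{\theta_2}a'$. Since $a\rel\lambda b$ and $a'\rel\lambda b'$, the system $x\rel{\theta_1}b$, $x\rel{\theta_2}b'$, $x\rel\lambda a''$ is consistent. Let $b''$ be a solution and choose $e''$ with $a''\rel\alpha e''\rel\beta b''$. Then $e\rel{(\theta_1\vee\kappa)}e''\rel{(\theta_2\vee\kappa)}e'$, as required.

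We next claim that for $\theta,\theta_1,\theta_2\in\Theta$ we have
\begin{itemize}
\item[(a)]$\theta\circ\alpha=\alpha\circ\theta$;
\item[(b)]$(\theta_1\vee\alpha)\cap(\theta_2\vee\alpha)=(\theta_1\cap\theta_2)\vee\alpha$;
\item[(c)]$(\theta\vee\alpha)\cap(\theta\vee\beta)=\theta\vee\kappa$,
\end{itemize}
and likewise with $\alpha,\beta$ interchanged. None of these expressions changes if $\theta,\theta_1,\theta_2$ are replaced with their joins with $\kappa$, so we may assume that they contain $\kappa$.

For (a), let $a\rel\theta b\rel\alpha e$. As $\theta$ commutes with $\lambda$, there are $v,u$ with $a\rel\alpha v\rel\beta u\rel\theta e$. Applying \eqref{eq:compatible} to the triples $(a,v,u)$ and $(b,e,e)$ gives $v\rel\theta e$. Thus $\theta\circ\alpha\subseteq\alpha\circ\theta$, and equality follows by taking converses.

For (b), let $a\rel\alpha a_i\rel{\theta_i}b$ for $i=1,2$. By distributivity of $\Theta$, the pair $(a,b)$ lies in $\lambda\vee(\theta_1\cap\theta_2)$. So there are $v,u$ with $a\rel\alpha v\rel\beta u\rel{(\theta_1\cap\theta_2)}b$. Applying \eqref{eq:compatible} to $(a_i,v,u)$ and $(b,b,b)$ gives $v\rel{\theta_i}b$ for both $i$. This is the non-trivial inclusion.

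For (c), let $a\rel\alpha a_1\rel\theta b$ and $a\rel\beta a_2\rel\theta b$. Applying \eqref{eq:compatible} to $(a_1,a,a_2)$ and $(b,b,b)$ gives $a\rel\theta b$.

By (a) and (b), the set $\Theta_\alpha=\{\theta\vee\alpha\mid\theta\in\Theta\}$ is an arithmetical lattice, and so is $\Theta_\beta$. The union $\Sigma=\Theta\cup\Theta_\alpha\cup\Theta_\beta$ contains $\alpha$ and $\beta$, and it is closed under joins because $\alpha\vee\beta=\lambda\in\Theta$. By Lemma \ref{lma:crt} it remains to solve a consistent system $x\rel{\sigma_i}a_i$ with $\sigma_i\in\Sigma$.

Working in $\Theta_\alpha$, we find $u$ with $u\rel{(\sigma_i\vee\alpha)}a_i$ for all $i$. Working in $\Theta_\beta$, we then find $v$ with $v\rel\lambda u$ and $v\rel{(\sigma_i\vee\beta)}a_i$ for all $i$; this system is consistent since $\alpha\subseteq\lambda$. Choose $w$ with $u\rel\alpha w\rel\beta v$. Then $w$ is related to $a_i$ by both $\sigma_i\vee\alpha$ and $\sigma_i\vee\beta$. So $w\rel{\sigma_i}a_i$ if $\sigma_i\in\Theta_\alpha\cup\Theta_\beta$, and by (c) we have $w\rel{(\sigma_i\vee\kappa)}a_i$ if $\sigma_i\in\Theta$. Working in $\Theta$, we finally find $x$ such that $x\rel\kappa w$, and $x\rel{\sigma_i}a_i$ whenever $\sigma_i\in\Theta$. This $x$ solves the whole system.\end{proof}

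%%%%%%%%%%%%%%%%%%%%
\section{The interval factorisation}\label{sct:interval}
%%%%%%%%%%%%%%%%%%%%
From now on $f:\Yy\to\Xx$ is a perfect map of stably compact spaces, and $T=f_*f^*$. Even if $\Yy$ is connected, the preimage of a difference $K\setminus L$ of compact saturated sets may be disconnected. These relative decompositions will replace the constructible partitions of \cite{BG}.

\subsection{Cuts}

\begin{dfn}A \emph{cut} is a quadruple $c=(P,Q;K,L)$ with $L\subseteq K$ in $\Kk(\Xx)$ and $P,Q\in\Kk(\Yy)$ such that
\[
P\cup Q=f^{-1}K\quad\text{and}\quad P\cap Q=f^{-1}L.
\]
We call $P$ the \emph{half} of $c$.\end{dfn}

The cuts with given $K,L$ form a Boolean algebra $B(K,L)$, with complement $\bar c=(Q,P;K,L)$ and meet $c\wedge c'=(P\cap P',Q\cup Q';K,L)$. Taking halves is a lattice embedding $B(K,L)\to\Kk(\Yy)$.

For arbitrary cuts, $c\subseteq c'$ means inclusion in all four components; this is not the Boolean order. For $E\in\Kk(\Xx)$ we put
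\[
c\cap E=(P\cap f^{-1}E,\,Q\cap f^{-1}E;\,K\cap E,\,L\cap E)
\]
and define $c\cup E$ likewise. The \emph{trivial cut} on $K$ is $c_K=(f^{-1}K,\emptyset;K,\emptyset)$.

\begin{lma}\label{lma:thicken}Let $c=(P,Q;K,L)$ be a cut, and let $O\supseteq P$ and $V\supseteq L$ be open. There is a cut $c'=(P',Q';K',L')$ such that $c\subseteq c'$, $P\Subset P'\subseteq O$, $K\Subset K'$ and $L'\subseteq V$.\end{lma}
\begin{proof}By compactness we can choose successively compact saturated neighbourhoods $L_1$ of $L$, then $P_1,Q_1$ of $P,Q$, and then $K'$ of $K$, such that
\[
L_1\subseteq V,\quad P_1\cup f^{-1}L_1\subseteq O,\quad P_1\cap Q_1\subseteq f^{-1}L_1,\quad f^{-1}K'\subseteq P_1\cup Q_1.
\]
Put $L'=L_1\cap K'$ and $P'=(P_1\cup f^{-1}L_1)\cap f^{-1}K'$, and define $Q'$ likewise.\end{proof}

\subsection{The interval preorder}
For $x\leq x'$ in $\Xx$ let $[x,x']=\up x\cap\down x'$.

\begin{dfn}For $y,y'\in\Yy$ we write $y\sqsubseteq y'$ if $f(y)\leq f(y')$ and $y,y'$ lie in the same connected component of the subspace $f^{-1}[f(y),f(y')]$ of $\Yy$.\end{dfn}

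\begin{prp}\label{prp:halves}We have $y\sqsubseteq y'$ if and only if every half containing $y$ contains $y'$. The relation $\sqsubseteq$ is a patch-closed preorder containing the order of $\Yy$.\end{prp}

\begin{proof}Put $x=f(y)$, $x'=f(y')$ and $S=f^{-1}(\up x\cap\down x')$. Suppose that $y\sqsubseteq y'$, and let $(P,Q;K,L)$ be a cut with $y\in P$. If $x'\in L$ then $y'\in P$. Otherwise $[x,x']\subseteq K\setminus L$. Then $P\cap S$ and $Q\cap S$ are complementary patch-closed upsets of $S$, hence clopen in $S$, and again $y'\in P$.

Suppose now that $y\not\sqsubseteq y'$, and put $K=\up x$. If $x\not\leq x'$, the half of $c_K$ contains $y$ but not $y'$. Otherwise Lemma \ref{lma:components} gives a clopen partition $S=S_1\sqcup S_2$ with $y\in S_1$ and $y'\in S_2$. Since $\up S_i\cap S=S_i$, compactness provides open sets $O_i$ and $P_i\in\Kk(\Yy)$ with $\up S_i\subseteq O_i\subseteq P_i$ and $P_1\cap P_2\cap S=\emptyset$. The set
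\[
R=f^{-1}K\cap\big((P_1\cap P_2)\cup(\Yy\setminus(O_1\cup O_2))\big)
\]
is patch-closed and disjoint from $S$. Therefore $L=\up f(R)$ is a compact saturated subset of $K$ not containing $x'$. The two sets $(P_i\cap f^{-1}K)\cup f^{-1}L$ form a cut in $B(K,L)$ whose half contains $y$ but not $y'$.

It follows that $\sqsubseteq$ is a preorder containing $\leq$. If $y\not\sqsubseteq y'$, then Lemma \ref{lma:thicken} with $O=\Yy\setminus\down y'$ gives a half $P'$ which is a neighbourhood of $y$ and omits $y'$. The set $P'\times(\Yy\setminus P')$ is a patch neighbourhood of $(y,y')$ disjoint from $\sqsubseteq$.\end{proof}

The quotient of $\Yy^p$ by the symmetric part of $\sqsubseteq$ is thus a compact ordered space. We denote the associated stably compact space by $\Zz$. The \emph{interval factorisation} of $f$ consists of the induced perfect maps $q:\Yy\to\Zz$ and $\psi:\Zz\to\Xx$.

We identify upsets of $\Zz$ with $\sqsubseteq$-upsets of $\Yy$. This identification respects open sets and compact saturated sets. It also respects $\Subset$: if $M\subseteq O\subseteq M'$ with $O$ open in $\Yy$, then $\Zz\setminus\down q(\Yy\setminus O)$ is an open set between $M$ and $M'$. Let $\Ll$ be the sublattice of $\Kk(\Zz)$ generated by the halves.

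\begin{lma}\label{lma:basis}Every open neighbourhood $O$ of a point $z\in\Zz$ contains a finite intersection of halves which is a neighbourhood of $z$.\end{lma}
\begin{proof}By Proposition \ref{prp:halves} and Lemma \ref{lma:thicken}, the halves which are neighbourhoods of $z$ have intersection $\up z\subseteq O$. Now use compactness.\end{proof}

\begin{exm}If $\Xx$ and $\Yy$ are Hausdorff, then $\Zz$ is the space of components of the fibres of $f$, and we recover the classical monotone-light factorisation, cf. \cite{Why}.

For the patch map $\phi$, the space $\Zz$ has the same points as $\Xx$, and its topology lies between those of $\Xx$ and $\Xx^p$. If $\Xx$ is spectral then $\Zz=\Xx^p$. If $\Xx$ is a compact set of real numbers with the upper topology, then $x\sqsubseteq x'$ means that $x\leq x'$ and that $\Xx$ contains all real numbers between $x$ and $x'$. So $\Zz=\Xx$ for the unit interval.\end{exm}

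\subsection{Invariance of the monad}
The unit of the adjunction $(q^*,q_*)$ induces a morphism of monads $\psi_*\psi^*\to\psi_*q_*q^*\psi^*=T$.

\begin{prp}\label{prp:samemonad}The morphism $\psi_*\psi^*\to T$ is invertible.\end{prp}

\begin{proof}Let $U\subseteq\Xx$ be open. An element $\sigma\in T\Ff(U)$ is a continuous map from $f^{-1}U$ to the \'etale space of $\Ff$ with $\sigma(y)\in\Ff_{f(y)}$. The same holds for $\psi$, and our morphism is composition with the surjection $q$. We must show that every such $\sigma$ factors continuously through $q$.

Let $y\sqsubseteq y'$ in $f^{-1}U$, put $x'=f(y')$, and let $C$ be the component of $f^{-1}[f(y),x']$ containing $y$ and $y'$. For $v\in C$, let $\tau(v)$ be the image of $\sigma(v)$ under the canonical map $\Ff_{f(v)}\to\Ff_{x'}$. Near $v$, the map $\sigma$ is given by the germs of a single section $s\in\Ff(V)$, and $V$ contains $x'$. Hence $\tau$ is locally constant, and therefore constant. Thus $\sigma(y')$ is the image of $\sigma(y)$ in $\Ff_{x'}$.

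Consequently $\sigma$ is constant on the fibres of $q$. Moreover, for every local section $s$ of $\Ff$, the open set $\{y\mid\sigma(y)=s_{f(y)}\}$ is a $\sqsubseteq$-upset, hence open in $\Zz$. This proves continuity.\end{proof}

We identify the two monads, and get a comparison functor $k:\Sh(\Zz)\to\Sh(\Xx)^T$. It takes $\Gg$ to $\psi_*\Gg$, with action $\psi_*\epsilon_\Gg$ induced by the counit.

%%%%%%%%%%%%%%%%%%%%
\section{Soft algebras}\label{sct:soft}
%%%%%%%%%%%%%%%%%%%%
This section is devoted to our first main result. A $T$-algebra is called \emph{soft} if its underlying sheaf is soft.

\subsection{Cut structures}

\begin{dfn}\label{dfn:cutstructure}A \emph{cut structure} on a sheaf $\Ff$ on $\Xx$ assigns a section $c(s,t)\in\Ff(K)$ to each cut $c\in B(K,L)$ and each pair $s,t\in\Ff(K)$ with $s|_L=t|_L$. The following identities are required whenever the innermost operations are defined:
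\begin{itemize}
\item[(C1)]$c'(s,t)|_K=c(s|_K,t|_K)$ for $c\subseteq c'$;
\item[(C2)]$c_K(s,t)=s$ and $\bar c(s,t)=c(t,s)$;
\item[(C3)]$c(c(s,t),u)=c(s,u)$;
\item[(C4)]$d(c(s,t),t)=(c\wedge d)(s,t)$ for $d\in B(K,L)$;
\item[(C5)]$d(c(s,t),c(s',t'))=c(d(s,s'),d(t,t'))$ for $d\in B(K,L')$.
\end{itemize}
A morphism of cut structures is a map of sheaves preserving all operations.\end{dfn}

Since $c$ and $c_K$ are both contained in $c\cup K$, axioms (C1) and (C2) give $c(s,s)=s$. Applying this to $c\cap L$ gives $c(s,t)|_L=s|_L$. Together with (C1), this shows that the outer operations in (C3)--(C5) are defined. From (C2) and (C3) we also get $c(s,c(t,u))=c(s,u)$. Thus $B(K,L)$ acts on the fibres of $\Ff(K)\to\Ff(L)$ in the sense of Bergman \cite{Berg}, and (C1) and (C5) relate these actions for different pairs $(K,L)$.

\begin{thm}\label{thm:main1}For any perfect map $f:\Yy\to\Xx$ of stably compact spaces, the following categories are equivalent:
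\begin{itemize}
\item[(i)]the category of soft sheaves on the space $\Zz$ of the interval factorisation;
\item[(ii)]the category of soft algebras over the monad $T=f_*f^*$;
\item[(iii)]the category of soft sheaves on $\Xx$ equipped with a cut structure.
\end{itemize}
The equivalence from (i) to (ii) is $k$. The equivalence from (ii) to (iii) is the identity on underlying sheaves.\end{thm}

We first construct the functor from (ii) to (iii). We then show that the composite functor from (i) to (iii) is an equivalence, and finally that a soft algebra is determined by its cut structure.

\subsection{From $T$-algebras to cut structures}
Let $\Hh$ be a sheaf on $\Yy$. Its direct image $f_*\Hh$ has a cut structure given by \emph{gluing}: $c(s,t)$ is the section over $f^{-1}K$ which equals $s$ on $P$ and $t$ on $Q$. The axioms are checked on germs. In the same way $\psi_*\Gg$ has a cut structure for each sheaf $\Gg$ on $\Zz$. In both cases
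\begin{equation}\label{eq:agree}
s|_P=t|_P\quad\iff\quad s|_L=t|_L\ \text{ and }\ c(s,t)=t.
\end{equation}
Hence any morphism between cut structures of these two kinds preserves agreement on halves. In particular this applies to the sheaves $T\Ff=f_*(f^*\Ff)$.

\begin{prp}\label{prp:Tcut}For a $T$-algebra $\xi:T\Ff\to\Ff$, the formula $c(s,t)=\xi(c(\eta s,\eta t))$ defines a cut structure on $\Ff$, and $\xi$ is a morphism of cut structures. This construction is functorial, and for the algebra $k\Gg$ it yields the gluing structure on $\psi_*\Gg$.\end{prp}

\begin{proof}Direct images of sheaf maps preserve gluing. It follows that algebra maps preserve the operations just defined. Since $\psi_*\epsilon_\Gg\circ\eta=\id$, it also follows that on $k\Gg$ these operations are given by gluing. This includes the free algebra $T\Ff$. Now $\xi$ is an algebra map with $\xi\eta=\id$. Each axiom for sections $s,t,\dots$ of $\Ff$ is therefore obtained by applying $\xi$ to the same axiom for $\eta s,\eta t,\dots$ in $T\Ff$.\end{proof}

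\subsection{From cut structures to soft sheaves}
Fix a soft sheaf $\Ff$ on $\Xx$ with a cut structure, and put $A=\Ff(\Xx)$. Guided by \eqref{eq:agree}, we define for $c\in B(K,L)$ a relation on $A$ by
\[
a\rel{\theta_c}b\quad\iff\quad a\rel{\theta_L}b\ \text{ and }\ c(a,b)=b|_K.
\]
Then $\theta_K\subseteq\theta_c\subseteq\theta_L$ and $\theta_{c_K}=\theta_K$. By (C1), $c\subseteq c'$ implies $\theta_{c'}\subseteq\theta_c$. Parts (i) and (iii) of the next lemma are the usual computations for Boolean actions, cf. \cite[Section 3]{Gar}.

\begin{lma}\label{lma:relations}Let $c\in B(K,L)$ and $E\in\Kk(\Xx)$.
\begin{itemize}
\item[(i)]$\theta_c$ is an equivalence relation. If $a\rel{\theta_L}b$, then $a\rel{\theta_c}e\rel{\theta_{\bar c}}b$ if and only if $e|_K=c(a,b)$. Hence $\theta_c\cap\theta_{\bar c}=\theta_K$ and $\theta_c\circ\theta_{\bar c}=\theta_L$.
\item[(ii)]$\theta_{c\cap E}=\theta_c\vee\theta_E$ and $\theta_{c\cup E}=\theta_c\cap\theta_E$.
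\item[(iii)]For $d\in B(K,L)$ we have $\theta_{c\wedge d}=\theta_c\vee\theta_d$ and $\theta_{c\vee d}=\theta_c\cap\theta_d$. The top and bottom of $B(K,L)$ give $\theta_K$ and $\theta_L$ respectively.
\item[(iv)]For an arbitrary cut $d$, the relation $\theta_d$ is compatible with $(\theta_c,\theta_{\bar c})$.
\end{itemize}\end{lma}

\begin{proof}(i) Write $st=c(s,t)$ on a fibre of $\Ff(K)\to\Ff(L)$, so that $ss=s$ and $(st)u=su=s(tu)$. If $st=t$ then $ts=(st)s=s$. If moreover $tu=u$ then $su=(st)u=u$. So $\theta_c$ is an equivalence relation, and likewise $\theta_{\bar c}$. The condition $a\rel{\theta_c}e\rel{\theta_{\bar c}}b$ says that $e\rel{\theta_L}a$ and $ae=e=eb$ on $K$. It implies $ab=(ae)b=e$, and it holds if $e=ab$. The last assertion follows by taking $a=b$, and by softness.

(ii) The inclusions $\theta_c\vee\theta_E\subseteq\theta_{c\cap E}$ and $\theta_{c\cup E}\subseteq\theta_c\cap\theta_E$ follow from the remarks preceding the lemma. Let $a\rel{\theta_{c\cap E}}b$. By Lemma \ref{lma:soft} there is $u$ with $a\rel{\theta_L}u\rel{\theta_E}b$. On $K\cap E$ we have $c(a,u)=(c\cap E)(a,b)=b$. So some $e\in A$ equals $c(a,u)$ on $K$ and $b$ on $E$, and then $a\rel{\theta_c}e\rel{\theta_E}b$. Finally, if $(a,b)\in\theta_c\cap\theta_E$, then $(c\cup E)(a,b)$ is defined and agrees with $b$ both on $K$ and on $L\cup E$.

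(iii) By (C4), $\theta_c$ and $\theta_d$ are contained in $\theta_{c\wedge d}$. If $a\rel{\theta_{c\wedge d}}b$ and $e|_K=c(a,b)$, then $a\rel{\theta_c}e\rel{\theta_d}b$, again by (C4). This proves the first formula, which in turn gives $\theta_{c\vee d}\subseteq\theta_c\cap\theta_d$. For $a\rel{\theta_L}b$, the relation $a\rel{\theta_c}b$ is equivalent to $\bar c(a,b)=a$. So if $(a,b)\in\theta_c\cap\theta_d$, then $(\bar c\wedge\bar d)(a,b)=\bar d(\bar c(a,b),b)=a$, i.e. $a\rel{\theta_{c\vee d}}b$. The top element is $c_K\cup L$. By (C1) and (C2) it acts as the first projection, and the bottom element as the second.

(iv) Let $d\in B(K',L')$ and assume the premises of \eqref{eq:compatible}. Put $c_0=c\cap K'$ and $d_0=d\cap K$. On $K\cap K'$ we have $e=c_0(a,b)$ and $e'=c_0(a',b')$ by (i). These sections agree on $K\cap L'$ by (C1), and (C5) gives
\[
d_0(e,e')=c_0(d_0(a,a'),d_0(b,b'))=c_0(a',b')=e'.
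\]
Thus $(e,e')$ lies in $\theta_{d\cap K}$, which equals $\theta_d\vee\theta_K$ by (ii).\end{proof}

\begin{cor}\label{cor:arithmetical}The relations $\theta_c$ generate an arithmetical lattice $\Theta$.\end{cor}
\begin{proof}The relations $\theta_K=\theta_{c_K}$ form an arithmetical lattice by Lemma \ref{lma:soft}. By Proposition \ref{prp:extension} and Lemma \ref{lma:relations}(i),(iv), we may adjoin finitely many pairs $(\theta_c,\theta_{\bar c})$, one at a time, and the lattice remains arithmetical. The lattice $\Theta$ is the directed union of those so obtained.\end{proof}

The next step is to show that every lattice relation between halves is mirrored in $\Theta$. We reduce this to the Boolean case by means of a chain in $\Kk(\Xx)$, in the spirit of the chain partitions of \cite[Lemma 4.4]{BG}. Note that if $J'\subset J$ are consecutive in a maximal chain of a finite sublattice $D$ of $\Kk(\Xx)$, then each $E\in D$ either contains $J\setminus J'$ or is disjoint from it, because $(E\cap J)\cup J'$ equals $J$ or $J'$.

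\begin{prp}\label{prp:lattice}There is a map $M\mapsto\theta(M)$ from $\Ll$ to $\Theta$ which takes the half of each cut $c$ to $\theta_c$ and satisfies
\[
\theta(M\cup M')=\theta(M)\cap\theta(M'),\qquad\theta(M\cap M')=\theta(M)\circ\theta(M').
\]
Moreover, if $(a,b)\in\theta(M)$, then $(a,b)\in\theta(M')$ for some $M'\in\Ll$ with $M\Subset M'$.\end{prp}

\begin{proof}Let $c_i=(P_i,Q_i;K_i,L_i)$ be finitely many cuts, and suppose that two lattice terms take the same value on the $P_i$. We must show that they take the same value on the $\theta_{c_i}$ in the order dual of $\Theta$. Choose a maximal chain in the finite lattice generated by $\emptyset$, $\Xx$ and the $K_i,L_i$. For consecutive members $J'\subset J$, consider the lattice homomorphisms
\[
\pi(M)=(M\cap f^{-1}J)\cup f^{-1}J'\quad\text{and}\quad\rho(\theta)=(\theta\vee\theta_J)\cap\theta_{J'}
\]
on $\Ll$ and $\Theta$ respectively.

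We claim that for each $i$ there is $d_i\in B(J,J')$ with half $\pi(P_i)$ such that $\theta_{d_i}=\rho(\theta_{c_i})$. If $K_i$ is disjoint from $J\setminus J'$, then $\pi(P_i)=f^{-1}J'$ and $\theta_{J'}=\rho(\theta_{K_i})\subseteq\rho(\theta_{c_i})\subseteq\theta_{J'}$, so we take the bottom element. If $L_i$ contains $J\setminus J'$, then $\pi(P_i)=f^{-1}J$ and $\theta_J\subseteq\rho(\theta_{c_i})\subseteq\rho(\theta_{L_i})=\theta_J$, so we take the top element. In the remaining case $J\setminus J'\subseteq K_i\setminus L_i$. Then $d_i=(c_i\cap J)\cup J'$ lies in $B(J,J')$, and Lemma \ref{lma:relations}(ii) applies.

The two terms agree on the $\pi(P_i)$, hence on the $d_i$. By Lemma \ref{lma:relations}(iii), their values on the $\theta_{c_i}$ therefore have the same image under $\rho$. But the maps $\rho$ attached to the steps of the chain are jointly injective. Indeed, distinct elements of the distributive lattice $\Theta$ are separated by a prime filter. This filter contains the top $\theta_\emptyset$ and not the bottom $\theta_\Xx$, so for some step it contains $\theta_{J'}$ and not $\theta_J$. For that step it contains $\theta$ if and only if it contains $\rho(\theta)$. This proves the first assertion.

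By the displayed formulas, it suffices to prove the second assertion for the half $P$ of a cut $c\in B(K,L)$. Let $a\rel{\theta_c}b$. Lemma \ref{lma:thicken} gives a cut $c'=(P',Q';K',L')$ containing $c$ with $P\Subset P'$ and $K\Subset K'$, such that $a$ and $b$ agree on $L'$. By (C1), $c'(a,b)$ agrees with $b$ on $K$, hence on some $E\in\Kk(\Xx)$ with $K\Subset E\subseteq K'$. Thus $a\rel{\theta_{c'\cap E}}b$, and the half of $c'\cap E$ is a neighbourhood of $P$.\end{proof}

We can now apply the construction of Gehrke and van Gool \cite[Section 3]{GvG}, with $\Ll$ in place of the whole lattice $\Kk(\Zz)$.

\begin{prp}\label{prp:represent}There is a soft sheaf $\Gg$ on $\Zz$ and an isomorphism of cut structures $\Ff\cong\psi_*\Gg$.\end{prp}

\begin{proof}For $z\in\Zz$, let $\sim_z$ be the directed union of the $\theta(M)$ with $z\in M\in\Ll$. By Proposition \ref{prp:lattice}, the sets $\{z\mid a\sim_zb\}$ are open. So the constant sheaf on $A$ has a quotient $\Gg$ with stalks $A/{\sim_z}$. For $M\in\Ll$ and $a,b\in A$ we have
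\begin{equation}\label{eq:kernel}
a|_M=b|_M\ \text{ in }\Gg(M)\quad\iff\quad(a,b)\in\theta(M).
\end{equation}
Indeed, if the left side holds, each $z\in M$ has a neighbourhood $M_z\in\Ll$ with $(a,b)\in\theta(M_z)$, and finitely many of these cover $M$. The converse is clear.

Let $g$ be a section of $\Gg$ on an open neighbourhood of $N\in\Kk(\Zz)$. By Lemma \ref{lma:basis}, $N$ is covered by finitely many $M_i\in\Ll$ on which $g$ is defined and equal to some $a_i\in A$. By \eqref{eq:kernel} we have $(a_i,a_j)\in\theta(M_i\cap M_j)=\theta(M_i)\vee\theta(M_j)$. The Chinese remainder property gives $a\in A$ with $a|_N=g|_N$. Thus $A\to\Gg(N)$ is surjective, and $\Gg$ is soft.

For $K\in\Kk(\Xx)$, the set $\psi^{-1}K$ is the half of $c_K$, so $(\psi_*\Gg)(K)=A/\theta_K=\Ff(K)$. Taking $K=\up x$ shows that $\Ff$ and $\psi_*\Gg$ are the same quotient of the constant sheaf on $A$. By Lemma \ref{lma:relations}(i) and \eqref{eq:kernel}, the section $c(a,b)$ agrees with $a$ on $P$ and with $b$ on $Q$. So the given cut structure is the gluing structure.\end{proof}

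\begin{prp}\label{prp:full}For soft sheaves $\Gg,\Gg'$ on $\Zz$, every morphism of cut structures $h:\psi_*\Gg\to\psi_*\Gg'$ is the direct image of a unique map $\Gg\to\Gg'$.\end{prp}

\begin{proof}Let $a,b\in\Gg(\Zz)$ have the same germ at $z$. By Lemma \ref{lma:basis} they agree on an intersection $P_1\cap\dots\cap P_n$ of halves containing $z$. Lemma \ref{lma:soft}, applied to $\Gg$, gives global sections $a=a_0,\dots,a_n=b$ such that $a_{i-1}$ and $a_i$ agree on $P_i$. By \eqref{eq:agree}, so do $h(a_{i-1})$ and $h(a_i)$. Hence $h(a)$ and $h(b)$ have the same germ at $z$.

As $\Gg$ is a quotient of the constant sheaf on $\Gg(\Zz)$, there is thus a unique map $\Gg\to\Gg'$ acting as $h$ on global sections. Its direct image is $h$ because $\psi_*\Gg$ is soft.\end{proof}

\subsection{Reduction of patches to cuts}
An element of $T\Ff(K)$ may be patched together from many sections, along sets which are not halves. For soft $\Ff$, such a patch can nevertheless be undone one cut at a time.

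\begin{lma}\label{lma:undo}Let $\Ff$ be a soft sheaf on $\Xx$. Suppose that $\sigma\in T\Ff(K)$ has the same germ as $\eta a$ at a point $y\in f^{-1}K$, where $a\in\Ff(\Xx)$. Then there is a sequence $\sigma=\sigma_0,\dots,\sigma_r=\eta a$ in $T\Ff(K)$ such that, for each $m$, the sections $\sigma_{m-1}$ and $\sigma_m$ agree on the half of some cut in $B(K,L_m)$, and this half contains $y$.\end{lma}

\begin{proof}By softness and compactness we can write $f^{-1}K=W_1\cup\dots\cup W_n$ with $W_i\in\Kk(\Yy)$, in such a way that $\sigma=\eta a_i$ on $W_i$ for some $a_i\in\Ff(\Xx)$. We may assume that $y\in W_1$ and $a_1=a$.

For $x\in K$, consider the equivalence relation on $\{1,\dots,n\}$ generated by the pairs $(i,j)$ with $x\in\up f(W_i\cap W_j)$. Let $L_{ij}$ be the set of $x\in K$ for which $i$ and $j$ are equivalent. Then $L_{ii}=K$, and the other $L_{ij}$ are finite unions of finite intersections of the sets $\up f(W_l\cap W_{l'})$. So $L_{ij}\in\Kk(\Xx)$. Moreover $L_{ij}=L_{ji}$ and $L_{ij}\cap L_{jl}\subseteq L_{il}$.

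Call an $n$-tuple $b$ of global sections \emph{admissible} if $b_i$ and $b_j$ agree on $L_{ij}$ for all $i,j$. The sections $(\eta b_i)|_{W_i}$ then glue to an element $\sigma_b\in T\Ff(K)$. The tuple $(a_i)$ is admissible, since the set where $a_i$ and $a_j$ agree is an upset containing $f(W_i\cap W_j)$. It glues to $\sigma$.

Let $\emptyset=J_0\subset\dots\subset J_r=K$ be a maximal chain in the lattice generated by $\emptyset$ and the $L_{ij}$. Starting from $(a_i)$, we construct for each $m$ an admissible tuple with first entry $a$, all of whose entries agree with $a$ on $J_m$. We let $\sigma_m$ be its gluing, so that $\sigma_r=\eta a$.

Let $b$ be the tuple for $m-1$. Put
\[
I=\{i\mid J_m\setminus J_{m-1}\subseteq L_{1i}\}\quad\text{and}\quad L_m=\bigcup_{i\in I,\,j\notin I}L_{ij}.
\]
If $i\in I$ and $L_{ij}$ meets $J_m\setminus J_{m-1}$, then it contains this difference, and so $j\in I$. Therefore $L_m\cap J_m\subseteq J_{m-1}$.

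For $i\in I$ put $b'_i=b_i$; this section already agrees with $a$ on $J_m$. For the indices $j\notin I$, taken in turn, choose a global section $b'_j$ which agrees with $b_j$ on $L_m$, with $a$ on $J_m$, and with each previously defined $b'_l$ on $L_{jl}$. This is possible by softness, since the prescriptions match on all overlaps:
\begin{align*}
b_j&=a\ \text{ on }L_m\cap J_m,& b_j&=b_l=b'_l\ \text{ on }L_m\cap L_{jl},\\
b'_l&=a\ \text{ on }J_m,& b'_l&=b'_{l'}\ \text{ on }L_{jl}\cap L_{jl'}\subseteq L_{ll'}.
\end{align*}
The tuple $b'$ has the required properties. The sets
\[
P=f^{-1}L_m\cup\bigcup_{i\in I}W_i\quad\text{and}\quad Q=f^{-1}L_m\cup\bigcup_{j\notin I}W_j
\]
form a cut in $B(K,L_m)$. We have $y\in P$, and $\sigma_b$ agrees with $\sigma_{b'}$ on $P$.\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}
Let $u$ be the functor from (ii) to (iii) given by Proposition \ref{prp:Tcut}. By Propositions \ref{prp:represent} and \ref{prp:full}, the composite $uk$ is an equivalence. Since $u$ is faithful, $k$ is fully faithful on soft sheaves. It remains to show that every soft algebra $(\Ff,\xi)$ is isomorphic to $k\Gg$ for some soft $\Gg$.

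By Proposition \ref{prp:represent} we may assume that $\Ff=\psi_*\Gg$ with $\Gg$ soft, and that $\xi$ induces the gluing structure. Let $\sigma\in T\Ff(K)$ and $y\in f^{-1}K$. Choose $a\in\Ff(\Xx)$ such that $\eta a$ and $\sigma$ have the same germ at $y$. As $\xi:T\Ff\to\psi_*\Gg$ is a morphism of cut structures, it preserves agreement on halves. By Lemma \ref{lma:undo}, the sections $\xi(\sigma)$ and $\xi(\eta a)=a$ of $\Gg$ therefore have the same germ at $q(y)$.

This determines $\xi(\sigma)$, since $q$ is surjective. Hence only one algebra structure on $\psi_*\Gg$ induces the gluing structure, and $(\Ff,\xi)=k\Gg$.\qed

\begin{cor}\label{cor:optimal}The functor $f_*$ induces an equivalence between soft sheaves on $\Yy$ and soft $T$-algebras if and only if $\sqsubseteq$ is the specialisation order of $\Yy$. For the patch map, this means that no two points $x<x'$ lie in the same patch component of $[x,x']$.\end{cor}

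\begin{proof}The functor in question is $kq_*$. If the two relations coincide then $q$ is a homeomorphism. Otherwise let $y\sqsubseteq y'$ with $y\not\leq y'$. The skyscraper sheaves $y_*2$ and $y'_*2$ on a two-element set are soft. The stalk of $y'_*2$ at $y$ is a singleton, so there are two maps $y'_*2\to y_*2$. The stalk of $q(y')_*2$ at $q(y)$ has two elements, so there are four maps between the direct images on $\Zz$. Thus $kq_*$ is not full.\end{proof}

\begin{rmk}\label{rmk:skew}Let $\Xx$ be spectral and $f=\phi$. By \cite[Theorem 4.1 and Proposition 3.8]{BG}, an algebra with a global section has surjective restriction maps between compact opens. It is therefore soft, since the compact opens containing a given $K\in\Kk(\Xx)$ form a neighbourhood basis of $K$. So (ii) is exactly the category of global algebras considered in \cite{BG}. The skew join of $s\in\Ff(U)$ and $t\in\Ff(V)$ is $c(\tilde s,\tilde t)$, where $c=(U,V\setminus U;U\cup V,\emptyset)$ and $\tilde s,\tilde t$ are arbitrary extensions to $U\cup V$.\end{rmk}

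%%%%%%%%%%%%%%%%%%%%
\section{Monadicity}\label{sct:monadic}
%%%%%%%%%%%%%%%%%%%%
We now drop the softness assumption. The \emph{support} of a sheaf is the open set of points at which its stalk is non-empty. Given a continuous map $g:\Ww\to\Xx$, we say that a sheaf on $\Ww$ has \emph{saturated support} if its support is $g^{-1}U$ for some open $U\subseteq\Xx$. These sheaves form a full subcategory $\Sh_s(\Ww)$. It contains all inverse images, so the restricted functor $g_*:\Sh_s(\Ww)\to\Sh(\Xx)$ has left adjoint $g^*$. For the patch map this is the subcategory used in \cite{BG}.

\subsection{Monadic direct images}
The following criterion needs no compactness. When $\Xx$ is a point, condition (iii) says that $\Ww$ has a basis of clopen sets and that each open cover is refined by an open partition. This is the situation studied in \cite[Example 8.8]{Joh} and \cite{Gar}.

\begin{prp}\label{prp:criterion}For a continuous surjection $g:\Ww\to\Xx$ of arbitrary topological spaces, the following are equivalent:
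\begin{itemize}
\item[(i)]$g_*:\Sh_s(\Ww)\to\Sh(\Xx)$ is monadic;
\item[(ii)]$g_*:\Sh_s(\Ww)\to\Sh(\Xx)$ is faithful;
\item[(iii)]for each open $U\subseteq\Xx$, each open cover $g^{-1}U=\bigcup_iO_i$ and each $w\in O_{i_0}$, there are an open set $V\subseteq U$ and a partition of $g^{-1}V$ into open sets $B_i\subseteq O_i$ (possibly empty) with $w\in B_{i_0}$.
\end{itemize}
If $g$ is a perfect surjection of stably compact spaces, they are also equivalent to:
\begin{itemize}
\item[(iv)]for each $x\in\Xx$, every component of $g^{-1}(\up x)$ has a least element, and every point of $g^{-1}(x)$ is the least element of its component.
\end{itemize}\end{prp}

\begin{proof}Clearly (i) implies (ii). Assume (ii). Then each counit $\epsilon_\Hh:g^*g_*\Hh\to\Hh$ is an epimorphism in $\Sh_s(\Ww)$. Its cokernel pair in $\Sh(\Ww)$ has the same support as $\Hh$, so $\epsilon_\Hh$ is an epimorphism of sheaves. Take $\Hh=\coprod_iO_i$. The germ at $w$ in the summand $i_0$ then extends to a section over some $g^{-1}V$, and such a section is a partition as in (iii).

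Assume (iii). Then $g_*$ preserves epimorphisms of sheaves: a section over $g^{-1}U$ lifts on the members of an open cover, and over a neighbourhood of any given point of $U$ these lifts can be assembled along a partition. Likewise $\epsilon_\Hh$ is an epimorphism of sheaves if $\Hh$ has saturated support: cover the support by open sets carrying sections, one of which represents a given germ, and assemble these sections along a partition. Thus $\epsilon_\Hh$ is the coequaliser of its kernel pair, which again has saturated support. By a theorem of Beck \cite[Section 3.3]{BW}, a comparison functor is fully faithful whenever all counits are regular epimorphisms.

To prove essential surjectivity, let $\xi:g_*g^*\Ff\to\Ff$ be an algebra, and put $\Hh=g^*\Ff$. The kernel pair $R$ of $\xi$ is a subalgebra of $g_*(\Hh\times\Hh)$. Let $R'$ be the image of the transposed map $g^*R\to\Hh\times\Hh$. As $g_*$ preserves images, $g_*R'$ is the image of $g_*g^*R\to g_*(\Hh\times\Hh)$. This map is the action of $R$ followed by the inclusion, so $g_*R'=R$.

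The relation $R'$ is symmetric, and it is reflexive because $\epsilon_\Hh$ is an epimorphism. Hence $R'\times_\Hh R'$ has the same support as $\Hh$. Its germs therefore come from its direct image $R\times_{g_*\Hh}R$, so that $R'$ inherits transitivity from $R$. The quotient $\Gg=\Hh/R'$ has saturated support, and the algebra map $g_*\Hh\to g_*\Gg$ is an epimorphism of sheaves with kernel pair $R$. It induces an isomorphism $\Ff\cong g_*\Gg$. This is an isomorphism of algebras because $g_*g^*\xi$ is a split epimorphism. We have proved (i).

Now let $g$ be perfect, fix $x\in\Xx$, and put $S=g^{-1}(\up x)$. Assume (iii), and suppose that a component $C$ of $S$ has no least element. As comparable points of $S$ lie in the same component, no point of $S$ is a lower bound of $C$. So $S$, and hence some $g^{-1}U$ with $x\in U$, is covered by open sets none of which contains $C$. Applying (iii) at a point over $x$ contradicts the connectedness of $C$. If $g(w)=x$ and $O$ is an open neighbourhood of $w$, then (iii) for the cover $\{O,\Ww\}$ shows that $O$ contains the component of $w$ in $S$. This proves (iv).

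Conversely, assume (iv), and consider a cover as in (iii) with $g(w)=x$. Each component of $S$ lies in some $O_i$, and that of $w$ lies in $O_{i_0}$. By Lemma \ref{lma:components} and compactness, $S$ has a finite clopen partition into sets $S_i\subseteq O_i$ with $w\in S_{i_0}$. The $S_i$ are compact saturated, so they have pairwise disjoint open neighbourhoods inside the $O_i$. The union of these contains $g^{-1}V$ for some open $V$ with $x\in V\subseteq U$, which gives (iii).\end{proof}

\subsection{The range of the monadicity theorem}

\begin{thm}\label{thm:main2}Let $\Xx$ be a stably compact space.
\begin{itemize}
\item[(a)]For a perfect surjection $f:\Yy\to\Xx$, the functor $k:\Sh_s(\Zz)\to\Sh(\Xx)^T$ is an equivalence if and only if, for each $x\in\Xx$, every component of $f^{-1}(\up x)$ has a $\sqsubseteq$-least element.
\item[(b)]The functor $\phi_*:\Sh_s(\Xx^p)\to\Sh(\Xx)$ is monadic if and only if, for each $x\in\Xx$, the upset $\up x$ is totally disconnected in the patch topology.
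\end{itemize}\end{thm}

\begin{proof}(a) By Proposition \ref{prp:samemonad}, we have to interpret condition (iv) of Proposition \ref{prp:criterion} for $g=\psi$. Each clopen subset of $f^{-1}(\up x)$ is the half of a cut in $B(\up x,\emptyset)$, hence a $\sqsubseteq$-upset. So $q$ identifies the clopen subsets of $f^{-1}(\up x)$ with those of $\psi^{-1}(\up x)$. By Lemma \ref{lma:components} it also identifies their components. The first part of (iv) is thus the stated condition.

The second part follows from the first. Indeed, let $f(y)=x$, and let $m$ be $\sqsubseteq$-least in the component of $y$. Then $f(m)=x$. Since $\sqsubseteq$ is symmetric on each fibre of $f$, we get $y\sqsubseteq m$.

(b) The specialisation order of $\Xx^p$ is discrete. So for $g=\phi$, condition (iv) says that the patch components of each $\up x$ are singletons.\end{proof}

\begin{cor}\label{cor:semilattice}Let $\Xx$ be a stably compact space in which binary meets exist and are patch-continuous, for instance a continuous lattice with its Scott topology. Then the category of all algebras of the patch monad is equivalent to $\Sh_s(\Zz)$.\end{cor}

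\begin{proof}Let $C$ be a patch component of $\up x$. The set $C\wedge C$ is patch-connected and lies between $C$ and $\up x$, so it equals $C$. Being patch-closed and closed under meets, $C$ has a least element $m$ by compactness. For $y\in C$, the set $C\wedge y$ is a patch-connected subset of $[m,y]$ containing $m$ and $y$. Hence $m\sqsubseteq y$, and Theorem \ref{thm:main2}(a) applies.\end{proof}

Corollary \ref{cor:optimal} involves order intervals, whereas Theorem \ref{thm:main2} involves principal upsets. The last example shows that the two conditions differ, and that the softness hypothesis of Theorem \ref{thm:main1} cannot be weakened to the existence of a global section.

\begin{exm}[The folded interval]\label{exm:fold}In this example brackets denote real intervals. Order $[0,1]$ by placing $0$ below every point, and $p$ below $1-p$ for $p\in(0,\frac12)$, with no other strict relations. This order is closed, and defines a stably compact space $\Xx$ whose patch space is the usual interval. All order intervals are finite, so $\Zz=\Xx^p$. By Theorem \ref{thm:main1}, the soft algebras of the patch monad are the soft sheaves on $[0,1]$. On the other hand $\up0$ is patch-connected, so $\phi_*$ is not monadic on $\Sh_s(\Xx^p)$.

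Let $\Hh$ be the sheaf on $\Xx^p$ whose sections over $O$ are the locally constant maps $O\cap[\frac12,1]\to\{0,1\}$. Each set $\up p\cap[\frac12,1]$ is non-empty and connected. Therefore $\phi_*\Hh$ is the constant sheaf on $\{0,1\}$, which thus acquires an algebra structure. Let $\Ff$ be the subsheaf obtained by removing the germ of the section $1$ at the point $0$. Every proper open subset of $\Xx$ lies in $(0,1]$, where $\Ff=\phi_*\Hh$. Moreover $T\Ff(\Xx)=\{\eta0\}$ by connectedness of $[0,1]$. Hence $\Ff$ is a subalgebra, with exactly one global section.

Suppose that $\Ff\cong\phi_*\Gg$ as sheaves. For $p\in[\frac12,1]$, the stalk $\Gg_p\cong\Ff_p$ has two elements. For $p\in(0,\frac12)$ we have $\Ff_p\cong\Gg_p\times\Gg_{1-p}$, so $\Gg_p$ is a singleton. The sheaf condition then gives
\[
\Ff(\Xx)\cong\Gg\big([0,\tfrac12)\big)\times\Gg\big((0,1]\big).
\]
The left side has one element and the last factor has two, which is absurd. So the algebra $\Ff$ is not the direct image of any sheaf on $\Zz$.\end{exm}

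\end{document}
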